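\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}

\title{The Range of Revenue Dominance in Sponsored Search Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sponsored search auction can use a reserve price merely to filter ads, or
it can also subtract the reserve from each bid before ranking them. Roberts,
Gunawardena, Kash and Key proved that subtraction raises revenue when the
reserve is at most a bound $r_0$ determined by the value distribution. We find
the exact range of reserves for which this holds in all markets with symmetric
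advertisers. The range can be larger than theirs by any factor short of two,
but it need not reach the revenue-optimal reserve. For arbitrary markets we
give a weaker sufficient condition than theirs. For smooth distributions, it
enlarges their range whenever any enlargement is possible. Finally, we give a
condition depending on the number $n$ of advertisers. For half-normal values,
where $r_0=0$, it yields the sharp threshold $(1+o(1))/\sqrt{2\ln n}$.
\end{abstract}

\noindent\textbf{Keywords:} sponsored search, generalised second price,
reserve price, anchoring, revenue dominance

\section{Introduction}

A search engine that runs a generalised second price (GSP) auction must combine
each advertiser's bid $b_i$ and relevance $w_i$ into a rank score. The standard
algorithm discards bids below a reserve price $r$ and ranks the rest by
$\{b_iw_i\}$. Roberts et al.~\cite{roberts} and Thompson and
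Leyton-Brown~\cite{thompson} independently proposed ranking by
$\{(b_i-r)w_i\}$ instead. Following the latter, we call this \emph{anchoring}.
The two algorithms admit the same ads, so any difference in revenue comes from
the ordering.

The main theorem of Roberts et al.\ says that anchoring earns more if $r$ is at
most a certain number $r_0$. Their proof shows that every disagreement between
the two orderings then favours anchoring. This is more than a comparison of
expected revenues requires, and they expected the advantage to persist in most
cases beyond $r_0$. The ideal statement would be that anchoring earns more for
every reserve up to the revenue-optimal one. We show that this statement is
false, and determine how much of it is true.

We first reduce the comparison to a pricing problem with one advertiser. This
gives an explicit threshold $r^*$ such that anchoring earns more in every
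market with i.i.d.\ relevances if and only if $r\le r^*$
(Theorem~\ref{t-main}). The guarantee extends to arbitrary relevances when slot
effects are convex. We always have $r_0\le r^*\le2r_0$, and the factor two is
best possible.

Next we remove all restrictions on relevances and slot effects. In this
generality we prove the conclusion of Roberts et al.\ under a strictly weaker
hypothesis (Theorem~\ref{t-all}). For smooth distributions there is a
dichotomy: either the new hypothesis holds beyond $r_0$, or every reserve above
$r_0$ has a single-slot counterexample. In the first case we do not know
whether the guarantee for arbitrary markets extends all the way to $r^*$.

For light-tailed distributions such as the half-normal, $r_0=r^*=0$, so no
guarantee can be uniform in the number of advertisers. Our third theorem takes
that number into account. It applies to arbitrary relevances and slot effects,
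and is asymptotically sharp for such tails (Theorem~\ref{t-n}). We close with
examples. For $\mathsf{Beta}(2,2)$ values, which Roberts et al.\ used to
illustrate the gap in their theorem, their bound cannot be improved in general.
With uniformly distributed relevances, however, anchoring earns more at every
reserve up to the optimal one.

\section{Preliminaries}

We work in the model of~\cite{roberts}.
\begin{itemize}
\item There are $n\ge2$ advertisers and $m$ slots with effects
$s_1>\dots>s_m>0$. An ad of relevance $w_i$ in slot $k$ is clicked at rate
$w_is_k$. We put $s_k=0$ for $k>m$, and $\delta_k=s_k-s_{k+1}$.
\item Values per click $\theta_i$ are i.i.d.\ on $(0,T)$, where $T\le\infty$,
with cdf $F$ and positive density $f$. We write $S=1-F$, and put $f=0$ on
$[T,\infty)$. The inverse hazard rate $h=S/f$ is differentiable and
non-increasing on $(0,T)$.
\item The virtual value $\phi(t)=t-h(t)$ therefore satisfies $\phi'\ge1$. Its
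unique zero $\bar\theta$ is the revenue-optimal reserve. If $T<\infty$, then
$h(t)\to0$ as $t\to T$, and we put $\phi(T)=T$.
\item Relevances are positive and bounded. The vector $(w_1,\dots,w_n)$ is
independent of the values, and with positive probability its entries are not
all equal. (Otherwise the two algorithms coincide.)
\item A \emph{market} consists of $n$, the slot effects and the law of the
relevance vector. It is \emph{symmetric} if relevances are i.i.d. It is
\emph{convex} if $\delta_1\ge\delta_2\ge\cdots$, as when there is one slot.
\end{itemize}

Fix $r\in(0,T)$. Advertiser $i$ \emph{qualifies} if $\theta_i>r$. His standard
score, anchored score and weighted virtual value are then
\[
c_i=w_i\theta_i,\qquad d_i=w_i(\theta_i-r),\qquad v_i=w_i\phi(\theta_i).
\]
Ties have probability zero. For an allocation rule $x$ that gives advertiser
$i$ the slot effect $x_i$, let $R(x)=\E[\sum_iv_ix_i]$. Let $R_1(r)$ and
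$R_2(r)$ be its values when qualified advertisers are ranked by $d_i$ and by
$c_i$ respectively. By Myerson~\cite{myerson}, these are the expected revenues
of the two corresponding truthful mechanisms.

Roberts et al.\ connect these quantities to symmetric Nash equilibria (SNE) of
the GSP auction. Under anchoring, the lowest SNE has expected revenue $R_1(r)$
\cite[Sect.~4]{roberts}. Under the standard algorithm, they consider SNE in
which qualified advertisers bid between $r$ and their values, losers bid their
values, and expected revenue is at most $R(x)$ for the induced allocation $x$.
They prove that $R(x)\le R_2(r)$ for such equilibria
\cite[Appendix~D]{roberts}. Thus $R_1(r)>R_2(r)$ implies their conclusion about
equilibrium revenues. Our negative results concern the benchmark $R_2(r)$. With
one slot it is an actual equilibrium revenue, since truthful bidding is then
both dominant and an SNE.

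Three auxiliary functions will be useful:
\[
g(t)=t-\frac{\phi(t)}{\phi'(t)},\qquad
\psi(t)=\frac{\phi(t)}{t-r},\qquad
\chi(t)=\frac{\phi(t)}{t}.
\]
The function $\chi=1-h/t$ is strictly increasing, and
\begin{equation}\label{e-deriv}
\psi'(t)=\frac{\phi'(t)\,(g(t)-r)}{(t-r)^2},\qquad
\chi'(t)=\frac{\phi'(t)\,g(t)}{t^2}.
\end{equation}
The theorem of Roberts et al.\ states that $R_1(r)>R_2(r)$ if
$r\le\bar\theta$ and $r\le\inf_{t\ge r}g(t)$. Since $g(t)\ge t$ for
$t\le\bar\theta$, with equality at $\bar\theta$, their hypothesis is
\begin{equation}\label{e-old}
r\le r_0:=\inf_{\bar\theta\le t<T}g(t).
\end{equation}
Note also that $g\ge h$ on $[\bar\theta,T)$.

Finally, let $Y_k$ and $Z_k$ be the sets of the $k$ highest qualified
advertisers under the anchored and standard rankings, or of all qualified
advertisers if there are fewer than $k$. Then
\begin{equation}\label{e-layers}
\Delta:=R_1(r)-R_2(r)=\sum_{k=1}^{n-1}\delta_k\Delta_k,\qquad
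\Delta_k=\E\Bigl[\sum_{i\in Y_k}v_i-\sum_{i\in Z_k}v_i\Bigr].
\end{equation}

\section{A Pricing Test}

Consider an advertiser of relevance $1$ whose rival has relevance $\lambda>0$
and value $t\in(r,T)$. To outrank this rival under the standard and anchored
algorithms, he must bid more than
\[
p=\max\{r,\lambda t\}\qquad\text{and}\qquad q=r+\lambda(t-r)
\]
respectively. If $\lambda>1$ then $t<q<p$, and if $\lambda<1$ then $p<q<t$.
Displacing the rival costs the auctioneer $\lambda\phi(t)$. At this cost, the
gain from quoting the price $q$ rather than $p$ is
\begin{equation}\label{e-D}
D_r(t,\lambda)=\bigl(q-\lambda\phi(t)\bigr)S(q)-\bigl(p-\lambda\phi(t)\bigr)S(p)
=\int_q^p\bigl(\phi(\theta)-\lambda\phi(t)\bigr)\,dF(\theta).
\end{equation}
Integrals from $q$ to $p$ are always oriented. We say that $r$ \emph{passes the
test} if
\begin{equation}\label{e-test}
D_r(t,\lambda)\ge0\qquad\text{for all }t\in(r,T)\text{ and }\lambda>0.
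\end{equation}
Let $r^*$ be the supremum of the reserves that pass, or zero if none does. It
depends only on $F$.

For fixed $\lambda$, the function $D_r(\cdot,\lambda)$ is continuous and
bounded, because $h$ is so on $(r,T)$. As $p\ge\lambda\phi(t)$, we have
\begin{equation}\label{e-upper}
D_r(t,\lambda)\le\bigl(q-\lambda\phi(t)\bigr)S(q)
=\bigl(r-\lambda(r-h(t))\bigr)S(q).
\end{equation}
We will also use two ways of writing the integrand of \eqref{e-D}:
\begin{align}
\phi(\theta)-\lambda\phi(t)
&=(\theta-r)\bigl(\psi(\theta)-\psi(t)\bigr)+(\theta-q)\psi(t)\label{e-psi}\\
&=\theta\bigl(\chi(\theta)-\chi(t)\bigr)-(\lambda t-\theta)\chi(t).\label{e-chi}
\end{align}
For $\theta$ between $p$ and $q$, each of $\theta-t$, $\theta-q$ and
$\lambda t-\theta$ has the sign of $\lambda-1$. In particular, \eqref{e-chi}
shows that $D_r(t,\lambda)\ge0$ whenever $t\le\bar\theta$.

\begin{lemma}\label{l-test}
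The reserves that pass the test are exactly those in $(0,r^*]$, and
$r_0\le r^*\le\min\{2r_0,\bar\theta\}$. If $r\le r^*$ and $\lambda>1$, then
$D_r(t,\lambda)>0$ for all $t>r$ sufficiently close to $r$.
\end{lemma}

\begin{proof}
If $r\le r_0$, then $\psi$ is non-decreasing by \eqref{e-deriv}. So
\eqref{e-psi} gives $D_r\ge0$ for $t>\bar\theta$, and $r$ passes.

Now let $r$ be any reserve that passes. Fix $q\in(r,T)$ and take
$\lambda=(q-r)/(t-r)$. By \eqref{e-upper}, $\psi(t)\le q/(q-r)$ for all $t$.
Letting $t\downarrow r$ gives $\phi(r)\le0$, that is, $r\le\bar\theta$. Next,
for fixed $t$ and $\epsilon\downarrow0$,
\begin{align*}
D_r(t,1+\epsilon)
&=\int_{t+\epsilon(t-r)}^{t+\epsilon t}
\bigl(\phi(\theta)-\phi(t)-\epsilon\phi(t)\bigr)\,dF(\theta)\\
&=\epsilon^2rf(t)\phi'(t)\bigl(g(t)-r/2\bigr)+o(\epsilon^2).
\end{align*}
Hence $g\ge r/2$ on $(r,T)$. Also $g(\bar\theta)=\bar\theta\ge r$, so
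$r\le2r_0$.

To see that smaller reserves pass, we need only consider $t>\bar\theta$. The
test says that the conditional mean of $\phi$ between $p$ and $q$ is at least
$\lambda\phi(t)$ if $\lambda>1$, and at most $\lambda\phi(t)$ if $\lambda<1$,
whenever that interval has positive probability. In the first case, lowering
$r$ raises $q$ and fixes $p$. In the second, it weakly lowers both. As $\phi$
is increasing, the inequality is preserved. If $r^*>0$, then $r^*$ itself passes
by continuity.

Finally, let $\lambda>1$. As $t\downarrow r$, $D_r(t,\lambda)$ tends to
$\int_r^{\lambda r}(\phi(\theta)-\lambda\phi(r))\,dF(\theta)$. This is positive
because $\phi(\theta)>\phi(r)\ge\lambda\phi(r)$.
\end{proof}

\section{Revenue Dominance}

Our main theorem says that the pricing test decides the comparison for
symmetric advertisers.

\begin{theorem}\label{t-main}
Let $r\in(0,T)$.
\begin{enumerate}
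\item[(i)] If $r\le r^*$, then $R_1(r)>R_2(r)$ in every symmetric market and in
every convex market.
\item[(ii)] If $r>r^*$, then $R_1(r)<R_2(r)$ in some symmetric market with two
relevance levels.
\item[(iii)] We have $r_0\le r^*\le\min\{2r_0,\bar\theta\}$, and no smaller
constant can replace $2$.
\end{enumerate}
\end{theorem}

Informally, the factor two arises as follows. Condition \eqref{e-old} controls
the integrand of \eqref{e-D} at its worst point, $\theta=q$. For $\lambda$ near
one, the test only controls it at the midpoint of $p$ and $q$. That midpoint is
the price produced by subtracting $r/2$ from the bids.

The proof uses three lemmas. The first realises the test inside an auction.

\begin{lemma}\label{l-market}
Suppose $N$ advertisers have relevance $\lambda\ne1$ and one has relevance $1$.
Let $\theta_{(k)}$ be the $k$th highest value among the former. For $k\le N$,
\[
\Delta_k=\E\bigl[D_r(\theta_{(k)},\lambda)\,\I\{\theta_{(k)}>r\}\bigr].
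\]
If $\Delta<0$ in this market, then $\Delta<0$ in a symmetric market with the
same number of advertisers, slot effects and relevance levels.
\end{lemma}

\begin{proof}
If $\theta_{(k)}\le r$, at most $k$ advertisers qualify and $Y_k=Z_k$.
Otherwise put $t=\theta_{(k)}$. Both sets contain the highest $k-1$ of the $N$
advertisers. The last place goes to the advertiser of relevance $1$ if his
value exceeds $q$ (for $Y_k$) or $p$ (for $Z_k$). If not, it goes to the
advertiser with value $t$. The formula follows from \eqref{e-D}.

Now draw each relevance independently, equal to $1$ with probability $\epsilon$
and to $\lambda$ otherwise. The rankings agree when all relevances are equal.
So the revenue difference becomes $(N+1)\epsilon\Delta+O(\epsilon^2)$, which is
negative for small $\epsilon$.
\end{proof}

The second lemma transforms one ranking into the other by swaps, as
in~\cite{roberts}. Some swaps may now lose revenue, but we can order them so
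that the better ones carry more weight.

\begin{lemma}\label{l-convex}
If $r\le r^*$, then $\Delta>0$ in every convex market.
\end{lemma}

\begin{proof}
Call a pair $(i,j)$ of qualified advertisers \emph{inverted} if $d_i>d_j$ and
$c_i<c_j$. Let $N_{ij}$ count the qualified $l$ with $d_l>d_j$ and $c_l>c_i$.
Fix $k$, introduce the qualified advertisers in decreasing order of $d$, and
always retain the $k$ highest by $c$ among those introduced. The retained set
changes from $Y_k$ to $Z_k$. A newcomer $j$ displaces $i$ exactly when $(i,j)$
is inverted and $N_{ij}=k-1$. By \eqref{e-layers},
\[
\Delta=\sum_{i\ne j}
\E\bigl[\delta_{N_{ij}+1}(v_i-v_j)\,\I\{(i,j)\text{ is inverted}\}\bigr].
\]
In the $(i,j)$ term, condition on everything but $\theta_i$, and put
$t=\theta_j>r$ and $\lambda=w_j/w_i$. The pair is inverted exactly when
$\lambda>1$ and $q<\theta_i<p$. Both $v_i-v_j$ and $\delta_{N_{ij}+1}$ are
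non-decreasing in $\theta_i$, the latter by convexity. By Chebyshev's integral
inequality, the conditional expectation is at least
$\bar\delta\,w_iD_r(t,\lambda)\ge0$, where $\bar\delta$ is the conditional mean
of $\delta_{N_{ij}+1}$ on $(q,p)$.

With positive probability there are $i,j$ such that $w_i<w_j$, $\theta_j$ is
just above $r$, and no third advertiser qualifies. Then
$\bar\delta=\delta_1>0$, and Lemma~\ref{l-test} makes the inequality strict.
\end{proof}

The third lemma handles arbitrary slot effects. It compares the two rankings at
cutoffs that admit the same fraction of advertisers.

\begin{lemma}\label{l-sym}
If $r\le r^*$, then $\Delta>0$ in every symmetric market.
\end{lemma}

\begin{proof}
Let $(\theta,w)$ be a random type, and give unqualified types score zero.
Positive scores have no atoms. So for each $u\in(0,S(r))$ there are $c,d>0$ for
which both
\[
Y=\{w(\theta-r)>d\}\qquad\text{and}\qquad Z=\{\theta>r,\ w\theta>c\}
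\]
have probability $u$. Put $G(u)=\E[w\phi(\theta)(\I_Y-\I_Z)]$, and put $G(u)=0$
for $u\ge S(r)$.

Under either ranking, the conditional probability of outscoring a given random
rival is distributed as $\min\{U,S(r)\}$, with $U$ uniform on $[0,1]$. Hence,
if $U_k$ is the $k$th smallest of $n-1$ independent uniform variables,
\begin{equation}\label{e-curve}
\Delta_k=n\,\E[G(U_k)].
\end{equation}

We claim that $G(u)\ge0$. If $c\le d$, then $Y\subseteq Z$, so the events agree
almost surely. Otherwise define
\begin{equation}\label{e-pivot}
w_0=\frac{c-d}{r},\qquad t=\frac{r}{1-d/c}.
\end{equation}
The type $(t,w_0)$ has scores $c$ and $d$. With $\lambda=w_0/w$, we therefore
have $Y=\{\theta>q\}$ and $Z=\{\theta>p\}$. On $Y\setminus Z$ we have
$\theta>t$, so if $t\ge T$ the events again agree almost surely. If $t<T$,
their equal probabilities give
\begin{equation}\label{e-G}
G(u)=\E\bigl[(w\phi(\theta)-w_0\phi(t))(\I_Y-\I_Z)\bigr]
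=\E\bigl[wD_r(t,w_0/w)\bigr]\ge0.
\end{equation}
Thus every $\Delta_k$ is non-negative. Lemma~\ref{l-convex}, applied with two
advertisers and one slot, gives $\int_0^1G(u)\,du>0$. Since $U_1$ has a positive
density on $(0,1)$, we get $\Delta_1>0$ for every $n$.
\end{proof}

Lemmas~\ref{l-convex} and~\ref{l-sym} prove part (i) of Theorem~\ref{t-main}.
For part (ii), choose $t$ and $\lambda$ with $D_r(t,\lambda)<0$. In
Lemma~\ref{l-market}, let $N\to\infty$ with $k=\lceil NS(t)\rceil$. Then
$\theta_{(k)}\to t$ in probability, so $\Delta_k<0$ for large $N$. Take $k$
slots with $\delta_1,\dots,\delta_{k-1}$ positive but small relative to
$\delta_k$. Then $\Delta<0$, and the same lemma supplies a symmetric market. The
bounds in part (iii) are in Lemma~\ref{l-test}, and Appendix~\ref{a-two} shows
that the constant is sharp.

\section{Arbitrary Markets}

We now allow markets that are neither symmetric nor convex. Here we ask that the
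test be passed with a margin. Define
\[
\gamma=\sup_{r<t<T}\bigl(-\psi'(t)\bigr)^+,\qquad
L_r(t,\lambda)=\int_q^p(\theta-r)(\theta-t)\,dF(\theta)\ge0.
\]

\begin{theorem}\label{t-all}
If $\gamma<\infty$ and
\begin{equation}\label{e-margin}
D_r(t,\lambda)\ge\gamma L_r(t,\lambda)
\qquad\text{for all }t\in(r,T)\text{ and }\lambda>0,
\end{equation}
then $R_1(r)>R_2(r)$ in every market. This condition holds for all $r\le r_0$.

Suppose further that either $T=\infty$, or $T<\infty$ and $\phi$ is continuously
differentiable on $(0,T]$.
\begin{enumerate}
\item[(a)] If $T<\infty$ and $r_0<\min\{\bar\theta,g(T)\}$, then there is an
$\epsilon>0$ such that the condition holds for all $r\le r_0+\epsilon$.
\item[(b)] In every other case, each $r\in(r_0,T)$ gives $R_1(r)<R_2(r)$ in some
symmetric single-slot market. In particular $r^*=r_0$. If $T=\infty$, both equal
$\lim_{t\to\infty}h(t)$.
\end{enumerate}
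\end{theorem}

Thus, for these distributions, the bound $r_0$ can be improved exactly when the
support is bounded and $g$ attains its minimum over $[\bar\theta,T]$ at neither
endpoint. Every truncated half-normal distribution is of this kind
(Section~\ref{s-examples}).

In a finite market, the advertisers promoted by anchoring face one pair of
cutoff scores, and those demoted face another. The main step is to average the
two resulting comparisons.

\begin{lemma}\label{l-margin}
If $\gamma<\infty$ and \eqref{e-margin} holds, then $\Delta>0$ in every market.
\end{lemma}

\begin{proof}
See Appendix~\ref{a-margin}.
\end{proof}

It remains to decide when the margin is available beyond $r_0$. The next two
lemmas treat the two sides of the dichotomy.

\begin{lemma}\label{l-slack}
In case (a), $\gamma<\infty$ and \eqref{e-margin} holds for all $r\ge r_0$
sufficiently close to $r_0$.
\end{lemma}

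\begin{proof}
See Appendix~\ref{a-slack}.
\end{proof}

\begin{lemma}\label{l-single}
Suppose $\psi(t_0)>T/(T-r)$ for some $t_0\in(r,T)$, where the right side means
$1$ if $T=\infty$. Then $\Delta<0$ in some symmetric single-slot market.
\end{lemma}

\begin{proof}
If $T<\infty$, take $\lambda=(T-r)/(t_0-r)>1$. For $t\ge t_0$ we have $q\ge T$
and $D_r(t,\lambda)=0$. At $t_0$ we have
$q-\lambda\phi(t_0)=T-(T-r)\psi(t_0)<0$. By \eqref{e-upper},
$D_r(t,\lambda)<0$ just below $t_0$. If $T=\infty$, the hypothesis says that
$h(t_0)<r$. For large $\lambda$, \eqref{e-upper} then gives $D_r(t,\lambda)<0$
for all $t\ge t_0$.

In both cases there are $r<t_1<t_2<T$ and $\kappa>0$ such that
$D_r(\cdot,\lambda)$ is at most $0$ on $[t_1,T)$ and at most $-\kappa$ on
$[t_1,t_2]$. Let $C$ bound its absolute value. In Lemma~\ref{l-market},
\[
\Delta_1\le CF(t_1)^N-\kappa\bigl(F(t_2)^N-F(t_1)^N\bigr),
\]
which is negative for large $N$. That lemma then gives a symmetric market.
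\end{proof}

We can now finish the proof of Theorem~\ref{t-all}. Its first assertion is
Lemma~\ref{l-margin}. If $r\le r_0$, then $\gamma=0$ and \eqref{e-margin}
follows from Lemma~\ref{l-test}. Together with Lemma~\ref{l-slack}, this gives
(a).

For (b) with $T<\infty$, $r_0$ equals $\bar\theta$ or $g(T)$. If $r>\bar\theta$,
then $\psi(t)\to\infty$ as $t\downarrow r$. If $r>g(T)$, then $\psi'(T)<0$,
while $\psi(T)=T/(T-r)$. Either way Lemma~\ref{l-single} applies. If $T=\infty$,
that lemma applies to every $r>\lim h$, so $r^*\le\lim h$ by
Theorem~\ref{t-main}. Since $g\ge h$ on $[\bar\theta,\infty)$, we also have
$\lim h\le r_0\le r^*$.

\section{A Fixed Number of Advertisers}

If the support and the hazard rate are both unbounded, then $r_0=r^*=0$.
However, the counterexamples above use many advertisers. Fixing their number
restores a guarantee.

\begin{theorem}\label{t-n}
If
\begin{equation}\label{e-n}
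\sup_{r<t<T}\bigl\{rf(t)-S(t)\bigr\}\le
\int_r^T\Bigl(1-\frac{r}{h(t)}\Bigr)^+F(t)^{n-2}\,dF(t),
\end{equation}
then $R_1(r)>R_2(r)$ in every market with $n$ advertisers.

Suppose that $T=\infty$ and $1/h(t)\sim Ct^\beta$ for some $C,\beta>0$. Let
$t_n=F^{-1}(1-1/n)$ and fix $\epsilon\in(0,1)$. For all sufficiently large $n$:
\begin{enumerate}
\item[(a)] every $r\le(1-\epsilon)h(t_n)$ satisfies \eqref{e-n};
\item[(b)] every $r\in[(1+\epsilon)h(t_n),\bar\theta]$ gives $R_1(r)<R_2(r)$ in
some symmetric single-slot market with $n$ advertisers.
\end{enumerate}
\end{theorem}

\begin{proof}
We subtract an amount $a$ from the bids and raise $a$ from $0$ to $r$. A swap
can lose revenue only if the overtaken advertiser has a value $t$ with $h(t)<r$.
These losses are paid for by swaps at lower values (see Appendix~\ref{a-n}).
\end{proof}

As $r\to0$, the right side of \eqref{e-n} tends to $1/(n-1)$, while the left
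side is at most $r\sup f$. So the theorem gives a non-empty range of reserves
for every bounded density in our model. For standard half-normal values,
$h(t)\sim1/t$ and $t_n\sim\sqrt{2\ln n}$, so the threshold is
$(1+o(1))/\sqrt{2\ln n}$. The asymptotic statement also covers Weibull
distributions with shape parameter greater than one.

\section{Examples}\label{s-examples}

\paragraph{Truncated half-normal values.}
Let $f(t)$ be proportional to $e^{-t^2/2}$ on $(0,T)$, with $T<\infty$. Then
$\phi'(t)=2-th(t)$, so $g(T)=T/2$. As $f$ is decreasing, $h(t)<T-t$ and hence
$\bar\theta<T/2$. Moreover $g'=\phi\phi''/(\phi')^2$ and
$\phi''(\bar\theta)=-\bar\theta^3$, so $g$ decreases just to the right of
$\bar\theta$. Thus $r_0<\bar\theta<g(T)$, and Theorem~\ref{t-all} extends the
range \eqref{e-old} simultaneously for all markets. The example also corrects a
remark in \cite[Sect.~5]{roberts}: a log-concave, non-increasing density need
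not have a convex virtual value.

\paragraph{Large losses at the optimal reserve.}
Let $h=1$ on $(0,1]$, let it decrease smoothly to $\epsilon$ on
$[1,1+\epsilon^2]$, and let it equal $\epsilon$ thereafter. Take
$r=\bar\theta=1$ and one slot with $s_1=1$. Advertiser $0$ has relevance $1$,
and $N$ others have relevance $w<1$. As $\epsilon\to0$, the variables
$(\theta_i-1)^+/\epsilon$ converge in law to independent $X_i$, each standard
exponential with probability $1/e$ and zero otherwise. The winner's price lies
between $1$ and his value, so revenue converges to the winner's expected
relevance.

In the limit, advertiser $0$ wins the standard auction whenever he qualifies.
Under anchoring he wins only if $X_0>w\max_{i\ge1}X_i$. Hence $R_1<R_2$ for small
$\epsilon$, even with two advertisers. Furthermore,
\[
\lim_{\epsilon\to0}\frac{R_1}{R_2}\le
e\Bigl(w+\Pr\bigl[X_0>w\max_{i\ge1}X_i\bigr]\Bigr).
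\]
Taking $w$ small and then $N$ large shows that, at $r=\bar\theta$, anchoring is
not guaranteed any fixed fraction of the standard revenue.

\paragraph{Beta values.}
For $\mathsf{Beta}(2,2)$ values,
\[
\phi(t)=\frac{4(t-\bar\theta)(t+\nu)}{3t},\qquad
\bar\theta=\frac{\sqrt{33}+1}{16}\approx0.4215,\qquad
\nu=\frac{\sqrt{33}-1}{16}\approx0.2965.
\]
This function is concave, so $r_0=g(1)=1/3$. By Theorem~\ref{t-all}(b), every
reserve in $(1/3,\bar\theta]$ has a single-slot counterexample. No such
counterexample has uniformly distributed relevances, as the next criterion
shows.

\begin{proposition}\label{p-uniform}
Suppose that $r\le\bar\theta$ and
\begin{equation}\label{e-uniform}
\frac{\psi(\theta)}{\psi(t)}+\frac{\chi(\theta)}{\chi(t)}\le2
\qquad\text{whenever }\bar\theta<\theta<t<T.
\end{equation}
If relevances are i.i.d.\ uniform on $(0,1]$, then $R_1(r)>R_2(r)$ for all $n$
and all slot effects. For $\mathsf{Beta}(2,2)$ values, \eqref{e-uniform} holds
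for every $r\in(0,\bar\theta]$.
\end{proposition}

\begin{proof}
By \eqref{e-curve}, it suffices to show that $G(u)>0$ for $0<u<S(r)$. The
cutoffs $r+d/w$ and $\max\{r,c/w\}$ agree for at most one $w$. So $Y\setminus Z$
and $Z\setminus Y$ have the same positive probability. It follows that $c>d$,
and that $t<T$ and $w_0<1$ in \eqref{e-pivot}. If $t\le\bar\theta$, then
\eqref{e-chi} and the equalities in \eqref{e-G} give $G(u)>0$.

Let $t>\bar\theta$ and put $\mu=w_0\phi(t)>0$. Given $\theta>r$, the events $Y$
and $Z$ differ when $w$ lies between $w_0(t-r)/(\theta-r)$ and $w_0t/\theta$. At
the midpoint of this interval,
\[
w\phi(\theta)=\frac\mu2
\Bigl(\frac{\psi(\theta)}{\psi(t)}+\frac{\chi(\theta)}{\chi(t)}\Bigr).
\]
For $\bar\theta<\theta<t$ this is at most $\mu$, and truncating the interval at
$w=1$ can only lower the mean. For $\theta\le\bar\theta$ we have
$w\phi(\theta)\le0$. So the mean of $w\phi(\theta)$ on $Z\setminus Y$ is at most
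$\mu$. For $\theta>t$ the interval lies within $(0,1)$. The reciprocals of the
two ratios sum to at most $2$ and are not both $1$, so the ratios sum to more
than $2$. The mean on $Y\setminus Z$ therefore exceeds $\mu$, and $G(u)>0$.

The left side of \eqref{e-uniform} increases with $r$, so for
$\mathsf{Beta}(2,2)$ values we need only check $r=\bar\theta$. Put
$\ell=1/\theta-1/t>0$. Since $\bar\theta/(1-\bar\theta)>2\nu$, the left side is
\[
\frac{1+\nu/\theta}{1+\nu/t}
\Bigl(2-\frac{\bar\theta\ell}{1-\bar\theta/t}\Bigr)
\le(1+\nu\ell)(2-2\nu\ell)\le2.\qedhere
\]
\end{proof}

\section{Related Work}

Edelman et al.~\cite{edelman} and Varian~\cite{varian} introduced the envy-free
equilibrium analysis of the GSP auction. Lahaie and Pennock~\cite{lahaie}
studied raising revenue by reducing the weight given to relevance, using the
ranking $\{b_iw_i^\alpha\}$.

The closest work to ours is that of Roberts et al.~\cite{roberts}. The model,
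the link between equilibria and the quantities $R_1$ and $R_2$, the bound $r_0$,
and the use of pairwise swaps are all theirs. We know of no subsequent weakening
of their condition. Thompson and Leyton-Brown~\cite{thompson} showed that
anchoring is revenue-optimal in restricted settings with uniform values, and
compared it with other GSP variants computationally. Bachrach et
al.~\cite{bachrach} derived optimal rankings for linear combinations of revenue,
welfare and clicks, and interpreted anchoring as a linear approximation to them.

Several of our tools are standard. The view of an auction as monopoly pricing
against an opportunity cost is due to Bulow and Roberts~\cite{bulow}, building
on Myerson~\cite{myerson}. The decomposition \eqref{e-layers} into multi-unit
auctions and the quantile representation behind \eqref{e-curve} appear, for
example, in Chawla et al.~\cite{chawla}. Convexity of slot effects was used in
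the study of GSP revenue by Lucier et al.~\cite{lucier}.

\section{Conclusion}

For symmetric advertisers, anchoring is guaranteed to raise revenue exactly when
the reserve passes a one-advertiser pricing test. This can nearly double the
previously known range, but it cannot do more. Further guarantees require
information about the market, such as the number of advertisers or the
distribution of relevances.

For arbitrary markets, we have found the exact range in case (b) of
Theorem~\ref{t-all}. In case (a), we have shown that its endpoint is strictly
above $r_0$ and at most $r^*$. Whether it always equals $r^*$ remains open. A
counterexample would need both relevances that are not i.i.d.\ and slot effects
that are not convex.

\section*{Appendix}
\appendix

\section{Sharpness of the Factor Two}\label{a-two}

We perturb the uniform distribution near $3/4$. Let $\eta$ be a smooth function
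supported in $[-1,1]$, with $\eta(0)=0$, $\eta'(0)=1$ and $\eta'\le1$. For small
$\zeta>0$, define a distribution on $(0,1)$ by
\[
h(t)=1-t+\zeta\,\eta\Bigl(\frac{t-3/4}{\zeta}\Bigr).
\]
Then $h$ is positive and non-increasing, $\bar\theta=1/2$, and
$r_0\le g(3/4)=1/4$. It suffices to show that each fixed $r<1/2$ passes the test
for all small $\zeta$.

Suppose instead that $D_r(t,\lambda)<0$ along a sequence $\zeta\to0$, with $t$
and $\lambda$ depending on $\zeta$. Then $t>1/2$ and $q<1$. As $\phi$ is
increasing, \eqref{e-D} forces $\phi(q)-\lambda\phi(t)$ and $\lambda-1$ to have
opposite signs. Equivalently,
\[
\bigl(\psi(q)-\psi(t)\bigr)(q-t)<0.
\]
In particular $q>1/2$. On $[1/2,1]$, $\psi$ converges uniformly to the strictly
increasing function $(2t-1)/(t-r)$, and equals it outside
$[3/4-\zeta,3/4+\zeta]$. So $t$ and $q$ both tend to $3/4$, and
$\epsilon:=\lambda-1$ tends to zero. Eventually $p=\lambda t$. Also $f\to1$
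uniformly near $3/4$. For either sign of $\epsilon$, the bound $\phi'\ge1$ now
gives
\[
D_r(t,\lambda)\ge\int_q^p\bigl(\theta-t-\epsilon\phi(t)\bigr)\,dF(\theta)
=\epsilon^2r\bigl(h(t)-r/2+o(1)\bigr).
\]
Since $h(t)\to1/4>r/2$, this is eventually positive, a contradiction.

\section{Proof of Lemma~\ref{l-margin}}\label{a-margin}

Condition on the relevances and on the set of qualified advertisers, and fix $k$
smaller than the size of that set. We show that the conditional contribution to
$\Delta_k$ is non-negative.

Let $c_{(k)}$ and $d_{(k)}$ denote the $k$th highest scores. Put
$A=Y_k\setminus Z_k$ and $B=Z_k\setminus Y_k$, so that $|A|=|B|$. If these sets
are non-empty, then for $i\in A$ and $j\in B$,
\[
c_i\le c_{(k+1)}<c_{(k)}\le c_j,\qquad
d_j\le d_{(k+1)}<d_{(k)}\le d_i.
\]
Let $t_A$ and $t_B$ be the values that \eqref{e-pivot} assigns to the pairs
$(c_{(k)},d_{(k+1)})$ and $(c_{(k+1)},d_{(k)})$ respectively. That value
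increases with $d/c$, so
\[
\theta_j\le t_A\le t_B\le\theta_i.
\]
The weighted virtual values of the two corresponding types are
\[
\mu_A=d_{(k+1)}\psi(t_A)=c_{(k)}\chi(t_A),\qquad
\mu_B=d_{(k)}\psi(t_B)=c_{(k+1)}\chi(t_B).
\]

If $\phi(t_B)\ge0$, then
$\mu_B\le d_i\psi(t_B)\le v_i+\gamma d_i(\theta_i-t_B)$. If $\phi(t_B)<0$, then
$\mu_B\le c_i\chi(t_B)\le v_i$. In both cases,
\[
v_i-\mu_B\ge-\gamma d_i(\theta_i-t_A).
\]
Similarly, if $\phi(t_A)\ge0$, then
$\mu_A\ge d_j\psi(t_A)\ge v_j-\gamma d_j(t_A-\theta_j)$. If $\phi(t_A)<0$, then
$\mu_A\ge c_j\chi(t_A)\ge v_j$. In both cases,
\[
\mu_A-v_j\ge\gamma d_j(\theta_j-t_B).
\]
Using $|A|=|B|$, we obtain
\begin{align}
2\Bigl(\sum_{i\in A}v_i-\sum_{j\in B}v_j\Bigr)
&=\sum_{i\in A}(2v_i-\mu_A-\mu_B)-\sum_{j\in B}(2v_j-\mu_A-\mu_B)\notag\\
&\ge\sum_{i\in A}\bigl(v_i-\mu_A-\gamma d_i(\theta_i-t_A)\bigr)
-\sum_{j\in B}\bigl(v_j-\mu_B-\gamma d_j(\theta_j-t_B)\bigr).\label{e-average}
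\end{align}

Now fix a qualified advertiser $l$ and the values of all the others. Let $c$ and
$d$ be the $k$th highest scores among his rivals. If $\theta^+<T$ is their
highest value, then $0<d\le(1-r/\theta^+)c$. So \eqref{e-pivot} defines a type
$(t,w_0)$ with $r<t<T$, which does not depend on $\theta_l$.

Put $\lambda=w_0/w_l$. Then $l\in Y_k$ exactly when $\theta_l>q$, and $l\in Z_k$
exactly when $\theta_l>p$. If $l\in A$, then $(c,d)=(c_{(k)},d_{(k+1)})$, so
$t_A=t$ and $\mu_A=w_0\phi(t)$. If $l\in B$, then $(c,d)=(c_{(k+1)},d_{(k)})$, so
$t_B=t$ and $\mu_B=w_0\phi(t)$. The conditional expectation of his signed term
in \eqref{e-average} is therefore
\[
\frac{w_l}{S(r)}\bigl(D_r(t,\lambda)-\gamma L_r(t,\lambda)\bigr)\ge0.
\]
Summing over $l$ proves the claim.

For strictness, note that \eqref{e-margin} implies $r\le r^*$. With positive
probability exactly two advertisers qualify and their relevances differ, say by
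a ratio $\lambda>1$. The conditional contribution to $\Delta_1$ is then a
positive multiple of $\int_r^TD_r(t,\lambda)\,dF(t)$, which is positive by
Lemma~\ref{l-test}.\qed

\section{Proof of Lemma~\ref{l-slack}}\label{a-slack}

The continuous function $g$ attains its minimum $r_0$ in $(\bar\theta,T)$, where
$g\ge h>0$. Thus $r_0>0$. Choose $r_1\in(r_0,\bar\theta)$ and
$\bar\theta<\alpha<\beta<T$ such that $g>r_1$ on
$[\bar\theta,\alpha]\cup[\beta,T]$. We consider $r\in[r_0,r_1]$. All constants
below are positive and independent of $r$, $t$ and $\lambda$.

By \eqref{e-deriv}, $\psi'\ge1/T$ on $(r,\bar\theta]$. The same formula then
shows that $\psi'\ge\kappa_0$ outside $[\alpha,\beta]$, and that
$\gamma\le C(r-r_0)$. It suffices to find a constant $\kappa$ such that
\begin{equation}\label{e-goal}
D_r(t,\lambda)\ge(\kappa-\gamma)L_r(t,\lambda),
\end{equation}
since $2\gamma\le\kappa$ for $r$ near $r_0$. Fix $\zeta>0$ such that
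$I=[\alpha-\zeta,\beta+\zeta]$ lies in $(\bar\theta,T)$. There are three cases.

\emph{Case 1: $t\le\bar\theta$.} By \eqref{e-deriv}, $\chi'\ge r_0/T^2$ on
$(r,T)$. So \eqref{e-chi} gives $D_r\ge(r_0/T^2)L_r$.

\emph{Case 2: $t>\bar\theta$, and $t$ or $q$ lies outside $I$.} Let $\theta<T$
lie between $p$ and $q$. The segment from $t$ to $\theta$ contains $q$, so it
contains a point outside $I$. At least a fraction $\zeta/T$ of its length is
therefore outside $[\alpha,\beta]$. Hence the average of $\psi'$ on the segment
is at least $\kappa_0\zeta/T-\gamma$. By \eqref{e-psi},
$D_r\ge(\kappa_0\zeta/T-\gamma)L_r$.

\emph{Case 3: $t,q\in I$.} By \eqref{e-psi},
\[
D_r\ge\psi(t)\int_q^p(\theta-q)\,dF(\theta)-\gamma L_r.
\]
Here $\psi(t)\ge\phi(\alpha-\zeta)/T>0$, and $\lambda=(q-r)/(t-r)$ is bounded.
The distance $|p-q|$ is $r(\lambda-1)$ if $\lambda>1$, and is
$\min\{r(1-\lambda),q-r\}$ otherwise. So it lies between two constant multiples
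of $|\lambda-1|$. The density is bounded above and away from zero on a
neighbourhood of $I$. Consequently
\[
\int_q^p(\theta-q)\,dF(\theta)\ge\kappa_1(\lambda-1)^2,\qquad
L_r\le T\,|p-t|\,|F(p)-F(q)|\le C_1(\lambda-1)^2,
\]
where we used $|p-t|\le T|\lambda-1|$. This proves \eqref{e-goal}.\qed

\section{Proof of Theorem~\ref{t-n}}\label{a-n}

\paragraph{A formula for the swaps.}
Condition on a relevance vector whose entries are not all equal. For
$a\in[0,r]$, give each qualified advertiser the score
$\sigma_l=w_l(\theta_l-a)$, and give the others score zero. As $a$ rises from
$0$ to $r$, the standard ranking turns into the anchored one. Almost surely this
happens through adjacent swaps, each pair swapping at most once.

Suppose $i$ overtakes $j$ at $a\in(0,r)$. Then $\lambda=w_j/w_i>1$ and
$\theta_i=a+\lambda(\theta_j-a)>\theta_j$, so
\[
v_i-v_j=w_j\bigl(h(\theta_j)-a\bigr)-w_i\bigl(h(\theta_i)-a\bigr)
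>(w_j-w_i)\bigl(h(\theta_j)-r\bigr).
\]
If $j$ is the $k$th highest rival of $i$, the swap adds $\delta_k(v_i-v_j)$ to
$\sum_lv_lx_l$. Swaps with $k=1$ have positive probability. Sum over all swaps,
take expectations, and change the variable $\theta_i$ to $a$, which has Jacobian
$\lambda-1$. This gives
\[
\Delta>\sum_{k=1}^{n-1}\delta_k\sum_{i=1}^n\int_0^r
\E\Bigl[\omega_i(w_J)\bigl(h(\theta_J)-r\bigr)f(a+\sigma_J/w_i)\Bigr]\,da.
\]
Here $\omega_i(w)=((w-w_i)^+)^2/w_i$, and $J$ is the $k$th highest qualified
rival of $i$ at $a$. The integrand is zero if there is no such rival.

Fix $k$, $i$ and $a$. Split the expectation according to which $k-1$ rivals are
above $J$, and fix their values. Let $\bar\sigma$ be their lowest score, with
$\bar\sigma=\infty$ if $k=1$. It suffices to show that $\E[H]\ge0$, where
\[
H=\omega_i(w_J)\bigl(h(\theta_J)-r\bigr)f(a+\sigma_J/w_i)\,
\I\{\sigma_J<\bar\sigma\}.
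\]
Now $J$ is the highest-scoring qualified advertiser among the remaining $N=n-k$
rivals, whose values are independent with law $F$. Again $H=0$ if none
qualifies.

\paragraph{Gains and losses.}
Write $\Gamma$ and $K$ for the left and right sides of \eqref{e-n}. If
$\Gamma\le0$, then $h\ge r$ on $(r,T)$ and $H\ge0$. Otherwise there is a
$\tau\in[r,T)$ with $h>r$ on $(r,\tau)$ and $h\le r$ on $(\tau,T)$. Define the
non-increasing function
\[
\xi(\sigma)=S(a+\sigma/w_i)\,\I\{\sigma<\bar\sigma\}.
\]
For each of the $N$ rivals $j$, let $M_j$ be the maximum of $w_j(\tau-a)$ and the
scores of the other $N-1$. It does not depend on $\theta_j$.

If $H<0$ and $J=j$, then $w_j>w_i$ and $M_j<\sigma_j<\bar\sigma$. Integrate over
$\theta_j$, using $(r-h)f\le\Gamma$ and
\[
\int f(a+\sigma_j/w_i)\,\I\{M_j<\sigma_j<\bar\sigma\}\,d\theta_j
\le\frac{w_i}{w_j}\,\xi(M_j)\le\xi(M_j).
\]
The negative part of $H$ thus satisfies
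\begin{equation}\label{e-loss}
\E[H^-]\le\Gamma\sum_j\omega_i(w_j)\,\E[\xi(M_j)].
\end{equation}

For $j$ with $w_j>w_i$, let $E_j$ be the event that $j$ has the highest
\emph{value} among the $N$ rivals and $r<\theta_j<\tau$. These events are
disjoint. On $E_j$ we have $\theta_J\le\theta_j$ and
$\sigma_j\le\sigma_J\le M_j$, so $w_J\ge w_j$. Also
$a+\sigma_J/w_i\ge\theta_J$, and the monotone hazard rate gives
$f(a+\sigma_J/w_i)\ge S(a+\sigma_J/w_i)/h(\theta_J)$. Hence on $E_j$,
\[
H\ge\omega_i(w_j)\Bigl(1-\frac{r}{h(\theta_j)}\Bigr)\xi(M_j).
\]
Given $\theta_j$, the other $N-1$ values all lie below it with probability
$F(\theta_j)^{N-1}\ge F(\theta_j)^{n-2}$. Conditioning on this event leaves them
independent and makes each stochastically smaller. It can therefore only raise
the mean of $\xi(M_j)$. Integrating over $\theta_j\in(r,\tau)$ gives
\[
\E[H^+]\ge K\sum_j\omega_i(w_j)\,\E[\xi(M_j)].
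\]
Since $K\ge\Gamma$, comparison with \eqref{e-loss} proves that $\E[H]\ge0$. So
$\Delta>0$.

\paragraph{The asymptotic threshold.}
The function $-\ln S$ is convex, vanishes at zero, and is asymptotic to
$Ct^{\beta+1}/(\beta+1)$. Choose $\zeta\in(0,1)$ so small that, with
$t^\pm=(1\pm\zeta)t_n$ and for all large $n$,
\[
h(t^+)\ge(1-\epsilon)h(t_n),\qquad h(t^-)\le(1+\epsilon/2)h(t_n).
\]
Convexity gives $S(t^+)\le n^{-1-\zeta}$ and $S(t^-)\ge n^{-1+\zeta}$. The
estimates below are uniform in $r$.

For (a), we have $rf-S\le0$ on $(r,t^+]$. Beyond $t^+$ we have
$rf\le S/h=S^{1-o(1)}$. So the left side of \eqref{e-n} is at most
$n^{-1-\zeta+o(1)}$. The right side is at least
\[
\epsilon\int_r^{t_n}F^{n-2}\,dF
=\epsilon\,\frac{F(t_n)^{n-1}-F(r)^{n-1}}{n-1}\sim\frac{\epsilon}{en},
\]
which is larger.

For (b), take $\lambda=8/\epsilon$ and $N=n-1$ in Lemma~\ref{l-market}. For
large $n$ we have $r\le\bar\theta<t^-$. If $t\ge t^-$, then
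$r-h(t)\ge r\epsilon/4$, so \eqref{e-upper} gives
$D_r(t,\lambda)\le-rS(\lambda t)$. For smaller $t$, it gives
$D_r(t,\lambda)\le\lambda h(t)$. Since $\int h\,dF=\E[\theta]$,
\[
\Delta_1\le\lambda(n-1)F(t^-)^{n-2}\,\E[\theta]
-rS(\lambda t_n)\bigl(F(t_n)^{n-1}-F(t^-)^{n-1}\bigr).
\]
The first term is $O(n\exp(-n^\zeta/2))$. In the second, the bracket tends to
$1/e$, and
\[
rS(\lambda t_n)\ge h(t_n)S(\lambda t_n)=n^{-\lambda^{\beta+1}+o(1)}.
\]
Thus $\Delta_1<0$ for large $n$, and Lemma~\ref{l-market} gives the required
symmetric single-slot market.\qed

\end{document}
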